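# A short proof of equal-phase monotonicity for weighted Jacobi–Radau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Hang proved that, for $\beta\ge-1/3$, consecutive weighted Jacobi–Radau functions have strictly ordered amplitudes at every common Prüfer phase. We give a short, self-contained proof of the full theorem. It uses no series expansions and needs no separate treatment of $\beta=-1/3$. The same argument shows that $-1/3$ is also the exact threshold for the inequalities between relative extrema, a question they left open.

## 1. The theorem and what is new

Fix $\beta>-1$. For $m\ge1$ put
$$
Q_m(x)=\Big(\frac{1+x}{2}\Big)^{\beta+1}P_{m-1}^{(0,\beta+1)}(x),\qquad
\omega_m=\sqrt{m(m+\beta)},\qquad S_m=\Big(m-\frac12\Big)\pi,
$$
and $Y_m(\theta)=Q_m(\cos\theta)$. The Prüfer amplitude $r_m>0$ and the continuous phase $\phi_m$ are defined on $[0,\pi)$ by
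$$
Y_m=r_m\cos\phi_m,\qquad Y_m'=-\omega_mr_m\sin\phi_m,\qquad \phi_m(0)=0. \tag{1}
$$

**Theorem 1** (Castillo–Hang [2, Lemmas 3.1–3.2 and Theorem 4.4]). *Let $\beta\ge-1/3$ and $m\ge1$. Then $\phi_m$ extends to an increasing homeomorphism $[0,\pi]\to[0,S_m]$, and $r_m$ extends continuously by $r_m(\pi)=0$. With $\Theta_m=\phi_m^{-1}$ and $R_m=r_m\circ\Theta_m$,*
$$
\Theta_{m+1}(s)<\Theta_m(s)\quad\text{and}\quad R_{m+1}(s)>R_m(s)\qquad(0<s\le S_m).
$$

### Previous work

For $\beta=0$, Theorem 1 implies Askey's conjecture on the extrema of $P_m^{(0,-1)}$, proved by Wong and Zhang [6]. It also implies Szegő's conjecture that the Legendre Lebesgue constants increase, proved by Qu and Wong [4]. Both original proofs use asymptotic expansions with error bounds.

The only earlier proof of Theorem 1 that I know is in [2], and it adapts Castillo's method from [1]. I keep their plan of comparing the normalised damping coefficients at equal phase. I also keep the classical Sturm–Prüfer comparison (Step 2 below, which is [2, Lemma 4.1]). No result of either paper is assumed.

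### What is new

Two observations remove the laborious parts of that proof.

1. **One partial fraction formula gives both the monotonicity and the range of the phase.** It is a trigonometric version of the classical fact that the logarithmic derivative of a real-rooted polynomial is monotone between its poles. It replaces the expansions at both endpoints, the estimate at the minimum of the damping coefficient, and the two crossing arguments in [2, Lemmas 3.1–3.2]. It also works for every $\beta>-1$.

2. **The order of the damping coefficients near $s=0$ need not be computed.** The first-contact argument in [2] needs a strict inequality near the singular point $s=0$ to get started. That inequality is obtained in [2, Lemma 4.2] by computing and reverting the power series of the phase, to third order for $\beta>-1/3$ and again to fifth order for $\beta=-1/3$. We use the logarithm of the ratio of the two coefficients instead of their difference. Its derivative is positive *wherever the desired inequality fails*, not only at points of contact. So it is enough to know that the ratio tends to $1$, and that lemma disappears.

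The exact value $-1/3$ then enters only once, through the sign of $3\beta+1$ in formula (7). Reversing this sign gives a new result. Let $\xi_{1,m}>\dots>\xi_{m-1,m}$ be the critical points of $Q_m$ in $(-1,1)$.

**Theorem 2.** *Let $\beta>-1$. The inequalities*
$$
|Q_{m+1}(\xi_{k,m+1})|>|Q_m(\xi_{k,m})|
$$
*hold for all $1\le k<m$ if and only if $\beta\ge-1/3$. If $\beta<-1/3$, then for each fixed $k$ the strict reverse inequality holds for all sufficiently large $m$.*

The "if" part is [2, Corollary 4.5]. The converse settles the question left open in [2, Remark 4.7].

## 2. Proof of Theorem 1

The set-up and Steps 1 and 2 are valid for all $\beta>-1$.

### Set-up

Put $b=\beta+1$ and $U=P_{m-1}^{(0,b)}$. We use only the following textbook facts [5, Theorems 3.3.1 and 4.2.1]. The polynomial $U$ has degree $m-1$, is normalised by $U(1)=1$, has simple zeros $x_1,\dots,x_{m-1}\in(-1,1)$, and satisfies
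$$
(1-x^2)U''+[b-(b+2)x]U'+(m-1)(m+b)U=0.
$$
Substituting $U=2^b(1+x)^{-b}Q_m$ gives
$$
(1-x^2)Q_m''+[(b-2)x-b]Q_m'+\omega_m^2Q_m=0.
$$
With $x=\cos\theta$ this becomes
$$
Y_m''+HY_m'+\omega_m^2Y_m=0,\qquad H(\theta)=\frac{\beta+1-\beta\cos\theta}{\sin\theta}\qquad(0<\theta<\pi). \tag{2}
$$

The function $Y_m$ is smooth on $[0,\pi)$, with $Y_m(0)=1$ and $Y_m'(0)=0$. By uniqueness for (2), $Y_m$ and $Y_m'$ have no common zero in $(0,\pi)$. Hence (1) defines smooth functions $r_m,\phi_m$ on $[0,\pi)$, with $r_m(0)=1$. Differentiating (1) and using (2) gives the Prüfer equations
$$
\phi_m'=\omega_m-H\sin\phi_m\cos\phi_m,\qquad (\log r_m)'=-H\sin^2\phi_m. \tag{3}
$$
Since $\theta H(\theta)\to1$ as $\theta\to0$, the first equation gives $\phi_m'(0)=\omega_m-\phi_m'(0)$. Thus
$$
\phi_m'(0)=\omega_m/2. \tag{4}
$$

### Step 1. The phase increases from $0$ to $S_m$

Where $Y_m\ne0$, logarithmic differentiation of $Q_m$ gives
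$$
\omega_m\tan\phi_m=-\frac{Y_m'}{Y_m}
=b\,\frac{\sin\theta}{\cos\theta+1}+\sum_{k=1}^{m-1}\frac{\sin\theta}{\cos\theta-x_k}. \tag{5}
$$
Every term on the right has positive derivative, because
$$
\frac{d}{d\theta}\,\frac{\sin\theta}{\cos\theta-x}=\frac{1-x\cos\theta}{(\cos\theta-x)^2}>0\qquad(|x|\le1,\ 0<\theta<\pi).
$$
So $\phi_m'>0$ where $Y_m\ne0$. Where $Y_m=0$, equation (3) gives $\phi_m'=\omega_m>0$.

Since $Y_m$ has exactly $m-1$ zeros in $(0,\pi)$, the phase passes exactly $m-1$ odd multiples of $\pi/2$. It therefore lies in $(S_m-\pi,S_m)$ for $\theta$ near $\pi$. As $\theta\to\pi$, the first term on the right of (5), which is $b\tan(\theta/2)$, tends to $+\infty$, and the others tend to $0$. Hence $\phi_m\to S_m$. This proves the assertion about $\phi_m$.

### Step 2. The higher degree reaches each phase first

Since $\omega_{m+1}>\omega_m$, (4) shows that $\phi_{m+1}-\phi_m>0$ for small $\theta>0$. At a first zero in $(0,\pi)$, this difference would have derivative $\le0$, whereas (3) gives the derivative $\omega_{m+1}-\omega_m>0$. Also $S_{m+1}>S_m$. So $\phi_{m+1}>\phi_m$ on $(0,\pi]$, and therefore
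$$
\Theta_{m+1}(s)<\Theta_m(s)\qquad(0<s\le S_m). \tag{6}
$$

### Step 3. The function $g=1/H$ is concave as long as it increases

Now let $\beta\ge-1/3$. Put
$$
N=\beta+1-\beta\cos\theta,\qquad M=(\beta+1)\cos\theta-\beta.
$$
On $(0,\pi)$ we have $N>0$ and $N-M=(2\beta+1)(1-\cos\theta)>0$. Differentiating $g=\sin\theta/N$ gives
$$
g'=\frac{M}{N^2},\qquad
g''=-\frac{\sin\theta}{N^3}\Big[(\beta+1)(N-M)+(3\beta+1)M\Big]. \tag{7}
$$
The function $M$ decreases and has one zero $\theta_*\in(0,\pi)$. Thus $g'>0$ and $g''<0$ on $(0,\theta_*)$, while $g'\le0$ on $[\theta_*,\pi)$. Consequently,
$$
0<\theta<\eta<\pi\ \text{ and }\ g(\theta)<g(\eta)
\quad\Longrightarrow\quad g'(\theta)>\max\{0,g'(\eta)\}, \tag{8}
$$
because the hypothesis forces $\theta<\theta_*$.

### Step 4. The amplitudes

For $j\in\{m,m+1\}$ and $0<s<S_m$, put
$$
u_j(s)=\omega_j\,g(\Theta_j(s)),\qquad d_j(s)=u_j(s)-\sin s\cos s.
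$$
By (3) and Step 1, $d_j=g(\Theta_j)\,\phi_j'(\Theta_j)>0$. Hence $\Theta_j'=g(\Theta_j)/d_j$, and the chain rule and (3) give
$$
(\log u_j)'=\frac{g'(\Theta_j)}{d_j},\qquad (\log R_j)'=-\frac{\sin^2s}{d_j}. \tag{9}
$$

*We claim that $f=\log(u_{m+1}/u_m)$ is positive on $(0,S_m)$.*

By (4) and $g(\theta)\sim\theta$, we have $u_j(s)\sim2s$ as $s\to0$, so $f(0+)=0$. Suppose that $f(s_0)\le0$ for some $s_0\in(0,S_m)$. Then $f$ attains its minimum over $(0,s_0]$ at some point $s$, and there
$$
f(s)\le0,\qquad f'(s)\le0.
$$
At this point $u_{m+1}\le u_m$. It follows that $0<d_{m+1}\le d_m$ and, since $\omega_{m+1}>\omega_m$, that $g(\Theta_{m+1})<g(\Theta_m)$. By (6) and (8), $g'(\Theta_{m+1})>\max\{0,g'(\Theta_m)\}$. Therefore
$$
f'(s)=\frac{g'(\Theta_{m+1})}{d_{m+1}}-\frac{g'(\Theta_m)}{d_m}
\ge\frac{g'(\Theta_{m+1})-g'(\Theta_m)}{d_m}>0.
$$
This contradiction proves the claim.

Thus $d_{m+1}>d_m>0$ on $(0,S_m)$, and by (9),
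$$
\Big(\log\frac{R_{m+1}}{R_m}\Big)'=\Big(\frac1{d_m}-\frac1{d_{m+1}}\Big)\sin^2s \tag{10}
$$
is positive except at multiples of $\pi$. Since $R_{m+1}(0)=R_m(0)=1$, we obtain $R_{m+1}>R_m$ on $(0,S_m)$.

Finally, $Y_m(\theta)=\cos^{2b}(\theta/2)\,U(\cos\theta)$ with $2b>1$, so $Y_m$ and $Y_m'$ tend to $0$ at $\pi$. Hence $R_m(S_m)=r_m(\pi)=0$, while $R_{m+1}(S_m)>0$ because $\Theta_{m+1}(S_m)<\pi$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

By (1) and Step 1, for every $\beta>-1$,
$$
\xi_{k,m}=\cos\Theta_m(k\pi),\qquad Q_m(\xi_{k,m})=(-1)^kR_m(k\pi)\qquad(1\le k<m). \tag{11}
$$
For $\beta\ge-1/3$, take $s=k\pi$ in Theorem 1.

Now let $-1<\beta<-1/3$. Formula (7) remains valid wherever $N\ne0$. At $\theta=0$ we have $N=M=1$, and the bracket in (7) equals $3\beta+1<0$. So there is a $\delta\in(0,\pi)$, depending only on $\beta$, such that $g$, $g'$ and $g''$ are positive on $(0,\delta]$.

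For $0<s<\phi_m(\delta)$, (6) gives $\Theta_{m+1}<\Theta_m<\delta$. On this interval $d_j>0$, formulas (9) and (10) hold, $f(0+)=0$, and
$$
0<g'(\Theta_{m+1})<g'(\Theta_m).
$$
Wherever $f\ge0$ we have $d_{m+1}\ge d_m$, and hence $f'<0$ by (9). The minimum argument of Step 4, applied to $-f$, shows that $f<0$ throughout the interval. By (10),
$$
R_{m+1}(s)<R_m(s)\qquad(0<s<\phi_m(\delta)).
$$
Integrating the first equation in (3) over $[\delta/2,\delta]$ gives
$$
\phi_m(\delta)\ge\frac\delta2\Big(\omega_m-\max_{[\delta/2,\delta]}H\Big)\longrightarrow\infty\qquad(m\to\infty).
$$
So each fixed $k\pi$ lies in this interval for all large $m$, and (11) gives the reverse inequality. ∎

## 4. Lebesgue constants

For completeness we recover the application made in [2, Section 5], following the deduction given there. Let $K_n(x,t)$ be the reproducing kernel for polynomials of degree at most $n$ with respect to $d\mu=(1+t)^\beta dt$ on $[-1,1]$. Put
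$$
\lambda_n(x)=\|K_n(x,\cdot)\|_{L^1(\mu)},\qquad \Lambda_n=\max_{[-1,1]}\lambda_n.
$$

**Corollary** ([2]). *The sequence $(\lambda_n(1))_{n\ge0}$ is strictly increasing for $\beta\ge-1/3$. The sequence $(\Lambda_n)_{n\ge0}$ is strictly increasing for $-1/3\le\beta\le0$.*

*Proof.* If $p$ is a polynomial of degree at most $n$, integration by parts and the orthogonality of $P_n^{(0,\beta+1)}$ give
$$
\int_{-1}^1p\,Q_{n+1}'\,dt=p(1)-\int_{-1}^1p'\,Q_{n+1}\,dt=p(1).
$$
Since $(1+t)^{-\beta}Q_{n+1}'(t)$ is a polynomial of degree at most $n$, it equals $K_n(1,t)$. So $\lambda_n(1)$ is the total variation of $Q_{n+1}$. By (11) and the values $Q_{n+1}(1)=1$ and $Q_{n+1}(-1)=0$,
$$
\lambda_n(1)=1+2\sum_{k=1}^nR_{n+1}(k\pi).
$$
When $n$ increases by one, each term of the sum increases by Theorem 1, and a new positive term appears.

For $-1/2\le\beta\le0$ and $x\in[-1,1]$, Gasper's positive product formula [3] shows that the linear map
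$$
P_j^{(0,\beta)}\longmapsto P_j^{(0,\beta)}(x)\,P_j^{(0,\beta)}\qquad(j\ge0)
$$
does not increase the $L^1(\mu)$ norm. This map sends $K_n(1,\cdot)$ to $K_n(x,\cdot)$. Hence $\Lambda_n=\lambda_n(1)$ in this range. ∎

The reflection $x\mapsto-x$ gives the same conclusion for the Lebesgue constants with parameters $(\beta,0)$. At $\beta=0$, Theorem 2 gives the Wong–Zhang theorem and the corollary gives the Qu–Wong theorem.
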